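\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\d{\partial}

\title[Norm preserving heat equations]{A Short Proof of Well-posedness for $L^2$-norm Preserving Nonlinear Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antonelli, Cannarsa and Shakarov on local well-posedness in $H^1$ for the $L^2$-norm preserving nonlinear heat equation. One contraction in the unit ball of $L^2((0,T)\times\Omega)$ replaces their three constructions and produces a strong solution directly. It covers every energy subcritical power, on a bounded domain and on $\R^d$, including the powers they left out on $\R^d$ for $d\geq5$. We also recover global existence and convergence to the ground state.
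\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Cauchy problem
\begin{equation}\label{eq:heat}
\begin{cases}
\d_t u=\Delta u+g|u|^{2\sigma}u+\mu[u]u,\\
u_{|\d\Omega}=0,\\
u(0)=u_0\in H^1_0(\Omega)\setminus\{0\},
\end{cases}
\end{equation}
for a real-valued function $u$, where
\begin{equation*}
\mu[u]=\frac{I[u]}{\|u\|_{L^2}^2},\qquad I[u]=\|\nabla u\|_{L^2}^2-g\|u\|_{L^{2\sigma+2}}^{2\sigma+2}.
\end{equation*}
The zero datum is excluded because $\mu[0]$ is undefined. Throughout, $\Omega$ is either $\R^d$ or a bounded domain of $\R^d$ with $C^2$ boundary, $g\in\R$, and
\begin{equation}\label{eq:sub}
0<\sigma<\frac{2}{(d-2)^+}.
\end{equation}
Problem \eqref{eq:heat} is the gradient flow, on a sphere of $L^2(\Omega)$, of the energy
\begin{equation*}
E[u]=\frac12\|\nabla u\|_{L^2}^2-\frac{g}{2\sigma+2}\|u\|_{L^{2\sigma+2}}^{2\sigma+2}.
\end{equation*}
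Its discretizations are used to compute ground states of Bose--Einstein condensates \cite{BaDu04}.

The case $g=0$ goes back to Caffarelli and Lin \cite{CaLi09}, and Ma and Cheng \cite{MaCh09} treated $g<0$ on closed manifolds. For arbitrary $g$, local well-posedness is due to Antonelli, Cannarsa and Shakarov \cite[Theorem 1.1]{AnCaSh24}, who use three separate constructions. On bounded domains, they solve the equation with a prescribed multiplier, apply Schauder's theorem for $H^2$ data, and reach $H^1$ data by compactness. On $\R^d$, they use one contraction when $\sigma<\frac1{(d-2)^+}$ and another, based on Strichartz-type estimates, when $\sigma\geq\frac12$. For $d\geq5$ this leaves out the range
\begin{equation}\label{eq:gap}
\Omega=\R^d,\qquad \frac1{d-2}\leq\sigma<\min\Big\{\frac12,\frac2{d-2}\Big\}.
\end{equation}
The regularity of mild solutions and the energy identity are then taken from the general theory in \cite{QuSo19}.

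The same division into three cases appears in \cite{Sh24} for a related flow, and the first of the two contractions is used in \cite{ChDaWuZh25} for the Gross--Pitaevskii energy. For $g<0$, other constructions rely on a fixed point \cite{BrHu24}, on Galerkin approximations \cite{BaBrMo25}, or on $m$-accretive operators \cite{BaBrMoRy25}. The last two also reach powers beyond \eqref{eq:sub}, for smaller classes of data.

Our purpose is to prove the following statement by a single elementary argument. Solutions are understood in the sense of distributions, see Definition \ref{def:sol}.

\begin{theorem}\label{thm:lwp}
For every $u_0\in H^1_0(\Omega)\setminus\{0\}$, problem \eqref{eq:heat} has a unique maximal solution $u\in C([0,T_{max}),H^1_0(\Omega))$. It has the following properties.
\begin{enumerate}
\item[(i)] For every $T<T_{max}$, we have $u\in H^1((0,T),L^2(\Omega))\cap L^2((0,T),H^2(\Omega))$. For every $t<T_{max}$,
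\begin{equation}\label{eq:laws}
\|u(t)\|_{L^2}=\|u_0\|_{L^2},\qquad E[u(t)]+\int_0^t\|\d_su\|_{L^2}^2\,ds=E[u_0].
\end{equation}
\item[(ii)] If $T_{max}<\infty$, then $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_{max}$.
\item[(iii)] For every $M>0$ there is $\tau(M)>0$ such that $T_{max}\geq\tau(M)$ whenever $\|u_0\|_{H^1}\leq M$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{AnCaSh24} and adds the range \eqref{eq:gap}. Part (iii) is the precise sense in which the existence time depends only on $\|u_0\|_{H^1}$.

The difficulty identified in \cite{AnCaSh24} is that $\mu$ calls for a distance controlling the $H^1$-norm, while the gradient of $|u|^{2\sigma}u$ does not depend on $u$ in a Lipschitz way when $\sigma<\frac12$. We never differentiate the nonlinearity. We take as unknown the source $h=\d_tu-\Delta u$ and measure it in $L^2$ of space-time. The energy identity for the linear heat equation bounds $u$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$ in terms of $h$. The first of these norms controls $\mu$. Together they control $u$ in $L^{4\sigma+2}_{t,x}$, and hence $|u|^{2\sigma}u$ in $L^2_{t,x}$, with a positive power of $T$ to spare under \eqref{eq:sub}. No compactness, approximation of the data, heat kernel bound or regularity bootstrap is needed.

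The ingredients are classical. Fixed points based on maximal regularity are a standard tool, see \cite{Mo23}, and the space $C_tH^1_x\cap L^2_tH^2_x$ has been used for constrained flows by Brze\'zniak, Dhariwal and Mariani \cite{BrDhMa18} and by Brze\'zniak and Hussain \cite{BrHu24}. Lemma \ref{lem:emb} is a case of the parabolic Sobolev embedding \cite[Chapter II]{LaSoUr68}. Freezing the denominator of $\mu$, and proving uniqueness by an $L^2$ estimate, are ideas taken from \cite[Section 3.1]{AnCaSh24}. Our contribution is to observe that these suffice for the whole range \eqref{eq:sub}. Theorem \ref{thm:lwp} is proved from the standard facts \eqref{eq:GN} and \eqref{eq:ell} below, Sobolev's embedding and the spectral theorem.

For completeness we also deduce the global existence and convergence results of \cite[Theorems 1.2 and 1.7]{AnCaSh24}, by the usual energy arguments.

\begin{cor}\label{cor:gwp}
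If $g\leq0$ or $\sigma<\frac2d$, then $T_{max}=\infty$ and $u$ is bounded in $H^1_0(\Omega)$.
\end{cor}

\begin{theorem}\label{thm:asy}
Let $\Omega$ be bounded, let $g\leq0$ or $\sigma<\frac2d$, and let $u_0\geq0$. Suppose that
\begin{equation}\label{eq:stat}
\Delta Q+g|Q|^{2\sigma}Q+\mu[Q]Q=0,\qquad \|Q\|_{L^2}=\|u_0\|_{L^2},
\end{equation}
has exactly one positive solution $Q\in H^1_0(\Omega)$. Then $u(t)\to Q$ in $H^1_0(\Omega)$ as $t\to\infty$.
\end{theorem}

Section \ref{sec:prel} fixes the notion of solution and proves two linear estimates. Theorem \ref{thm:lwp} and Corollary \ref{cor:gwp} are proved in Section \ref{sec:exis}, and Theorem \ref{thm:asy} in Section \ref{sec:asy}.

\section{Preliminaries}\label{sec:prel}

We write
\begin{equation*}
f(u)=|u|^{2\sigma}u,\qquad p=2\sigma+2,\qquad q=4\sigma+2,\qquad \Omega_T=(0,T)\times\Omega,
\end{equation*}
and $\|u\|_{H^1}^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2$. Constants may depend on $\Omega$, $d$, $\sigma$ and $g$. We use the pointwise bound
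\begin{equation}\label{eq:f}
|f(u)-f(v)|\leq(2\sigma+1)(|u|+|v|)^{2\sigma}|u-v|
\end{equation}
and the Gagliardo--Nirenberg inequality: if $2\leq r<\infty$ and $\theta=d(\frac12-\frac1r)<1$, then
\begin{equation}\label{eq:GN}
\|w\|_{L^r}\leq C\|w\|_{L^2}^{1-\theta}\|w\|_{H^1}^{\theta},\qquad w\in H^1(\Omega).
\end{equation}
For $r=p$ we have $\theta=d\sigma/p$, which is less than $1$ by \eqref{eq:sub}. Thus $H^1\hookrightarrow L^p$, and Young's inequality gives, for every $\varepsilon>0$,
\begin{equation}\label{eq:eps}
\|w\|_{L^p}^2\leq\varepsilon\|w\|_{H^1}^2+C_\varepsilon\|w\|_{L^2}^2.
\end{equation}

\subsection{On the notion of solutions}

\begin{defin}\label{def:sol}
Let $J=[0,T]$ or $J=[0,T)$. A \emph{solution} of \eqref{eq:heat} on $J$ is a function $u\in C(J,H^1_0(\Omega)\setminus\{0\})$ with $u(0)=u_0$ that satisfies the equation in the sense of distributions.
\end{defin}

Every strong, mild or weak solution in the sense of \cite{AnCaSh24} that lies in $C(J,H^1_0)$ is of this kind. For mild solutions, test Duhamel's formula against an element of $C_c^\infty(\Omega)$ and differentiate in time. Conversely, the solution we construct is both strong and mild.

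The map $f:L^p\to L^{p'}\hookrightarrow H^{-1}$ is continuous, so every solution belongs to $C^1(J,H^{-1})$. For any $w\in C(J,H^1_0)\cap C^1(J,H^{-1})$, the identity $\|w(t)\|_{L^2}^2-\|w(s)\|_{L^2}^2=\langle w(t)-w(s),w(t)+w(s)\rangle$ shows that
\begin{equation}\label{eq:chain}
\frac{d}{dt}\|w\|_{L^2}^2=2\langle\d_tw,w\rangle.
\end{equation}
For a solution $u$, we have $\langle\d_tu,u\rangle=-I[u]+\mu[u]\|u\|_{L^2}^2=0$. Hence \emph{every solution has constant $L^2$-norm}.

\subsection{Heat semigroup}

The operator $-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$ is self-adjoint and non-negative on $L^2(\Omega)$, with form domain $H^1_0(\Omega)$. On its domain,
\begin{equation}\label{eq:ell}
\|w\|_{H^2}\leq C(\|w\|_{L^2}+\|\Delta w\|_{L^2}).
\end{equation}
Let $X_T=C([0,T],H^1_0)\cap L^2((0,T),H^2)\cap H^1((0,T),L^2)$, with the norm
\begin{equation*}
\|u\|_{X_T}=\|u\|_{L^\infty((0,T),H^1)}+\|u\|_{L^2((0,T),H^2)}+\|\d_tu\|_{L^2(\Omega_T)}.
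\end{equation*}
We recall the following standard lemma with its proof.

\begin{lem}\label{lem:lin}
Let $0<T\leq1$, $u_0\in H^1_0(\Omega)$ and $h\in L^2(\Omega_T)$. The function $u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}h(s)\,ds$ belongs to $X_T$, solves $\d_tu-\Delta u=h$, and satisfies
\begin{gather}
\|u\|_{X_T}\leq C_0\big(\|u_0\|_{H^1}+\|h\|_{L^2(\Omega_T)}\big),\label{eq:lin}\\
\frac12\|\nabla u(t)\|_{L^2}^2+\int_0^t\|\d_su\|_{L^2}^2\,ds=\frac12\|\nabla u_0\|_{L^2}^2+\int_0^t(h,\d_su)\,ds,\label{eq:linen}
\end{gather}
with $C_0\geq1$ independent of $T$.
\end{lem}

\begin{proof}
In a spectral representation, $-\Delta$ is multiplication by $\lambda\geq0$, and $u$ corresponds to the solution $y$ of $y'+\lambda y=\hat h$, $y(0)=\hat u_0$. Squaring this equation gives $|y'|^2+\lambda^2|y|^2+\lambda(|y|^2)'=|\hat h|^2$. Integrating in time and in the spectral variable, we obtain
\begin{equation*}
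\|\nabla u(t)\|_{L^2}^2+\int_0^t\big(\|\d_su\|_{L^2}^2+\|\Delta u\|_{L^2}^2\big)\,ds=\|\nabla u_0\|_{L^2}^2+\int_0^t\|h\|_{L^2}^2\,ds.
\end{equation*}
Together with \eqref{eq:ell} and $\|u(t)\|_{L^2}\leq\|u_0\|_{L^2}+\|h\|_{L^2(\Omega_T)}$, this proves \eqref{eq:lin}. Substituting $\Delta u=\d_tu-h$ turns it into \eqref{eq:linen}. Continuity in $H^1_0$ follows by dominated convergence, since $(1+\lambda)|y(t)|^2\leq(2+\lambda)|\hat u_0|^2+3\int_0^T|\hat h|^2\,ds$.
\end{proof}

\subsection{A space-time embedding}

Set $\kappa=((d-2)\sigma-1)^+$. Condition \eqref{eq:sub} gives $0\leq\kappa<1$.

\begin{lem}\label{lem:emb}
There is $C$, independent of $T$, such that for all $u\in X_T$,
\begin{equation*}
\|u\|_{L^q(\Omega_T)}^q\leq CT^{1-\kappa}\|u\|_{X_T}^q.
\end{equation*}
\end{lem}

\begin{proof}
By H\"older's inequality in time, it suffices to show that
\begin{equation*}
\|w\|_{L^q}^q\leq C\|w\|_{H^1}^{q-2\kappa}\|w\|_{H^2}^{2\kappa},\qquad w\in H^2(\Omega).
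\end{equation*}
If $\kappa=0$, then $(d-2)q\leq2d$ and this is Sobolev's embedding. If $\kappa>0$, then $d\geq3$. Define $r$ by $\frac1r=\frac1q+\frac1d$, so that $\theta=d(\frac12-\frac1r)=\frac{2\kappa}{q}\in(0,1)$ and $2<r<d$. Sobolev's embedding, followed by \eqref{eq:GN} for $w$ and $\nabla w$, gives
\begin{equation*}
\|w\|_{L^q}\leq C\|w\|_{W^{1,r}}\leq C\|w\|_{H^1}^{1-\theta}\|w\|_{H^2}^{\theta}.\qedhere
\end{equation*}
\end{proof}

\section{Existence of Solutions}\label{sec:exis}

We first construct a local solution, then prove uniqueness, and finally pass to the maximal solution. Put $m=\|u_0\|_{L^2}^2>0$. Since solutions have constant $L^2$-norm, each of them satisfies
\begin{equation}\label{eq:frozen}
\d_tu-\Delta u=N(u),\qquad N(u)=gf(u)+m^{-1}I[u]u.
\end{equation}
The functional $I$ vanishes at $0$ and is Lipschitz on bounded subsets of $H^1$, because $H^1\hookrightarrow L^p$. Consequently,
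\begin{equation}\label{eq:I}
\|I[u]u-I[v]v\|_{L^2}\leq C_R\|u-v\|_{H^1}\qquad\text{if }\|u\|_{H^1},\|v\|_{H^1}\leq R.
\end{equation}

\subsection{Local existence via the contraction principle}

\begin{prop}\label{prp:loc}
For $M,m>0$ there is $T=T(M,m)>0$, non-decreasing in $m$, with the following property. If $\|u_0\|_{H^1}\leq M$ and $\|u_0\|_{L^2}^2=m$, then \eqref{eq:heat} has a solution $u\in X_T$, and \eqref{eq:laws} holds on $[0,T]$.
\end{prop}

\begin{proof}
Let $T\leq1$, let $R=C_0(M+1)$, and let $u,v$ lie in the ball of radius $R$ of $X_T$. Since $\frac{2\sigma+1}{q}=\frac12$, inequality \eqref{eq:f}, H\"older's inequality and Lemma \ref{lem:emb} give
\begin{align*}
\|f(u)-f(v)\|_{L^2(\Omega_T)}&\leq C\big(\|u\|_{L^q(\Omega_T)}+\|v\|_{L^q(\Omega_T)}\big)^{2\sigma}\|u-v\|_{L^q(\Omega_T)}\\
&\leq CR^{2\sigma}T^{\frac{1-\kappa}2}\|u-v\|_{X_T}.
\end{align*}
By \eqref{eq:I}, also $\|I[u]u-I[v]v\|_{L^2(\Omega_T)}\leq C_RT^{\frac12}\|u-v\|_{X_T}$. Hence there is $K=K(M)\geq1$ such that
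\begin{equation*}
\|N(u)-N(v)\|_{L^2(\Omega_T)}\leq K(1+m^{-1})T^{\frac{1-\kappa}2}\|u-v\|_{X_T}.
\end{equation*}
We define $T=T(M,m)<1$ by $K(1+m^{-1})T^{\frac{1-\kappa}2}=\frac1{2R}$.

For $h$ in the closed unit ball $B$ of $L^2(\Omega_T)$, let $u_h$ be the function of Lemma \ref{lem:lin} with datum $u_0$ and source $h$. By \eqref{eq:lin}, for $h,k\in B$ we have $\|u_h\|_{X_T}\leq R$ and $\|u_h-u_k\|_{X_T}\leq R\|h-k\|_{L^2(\Omega_T)}$. As $N(0)=0$, it follows that
\begin{equation*}
\|N(u_h)\|_{L^2(\Omega_T)}\leq\tfrac12,\qquad\|N(u_h)-N(u_k)\|_{L^2(\Omega_T)}\leq\tfrac12\|h-k\|_{L^2(\Omega_T)}.
\end{equation*}
So $h\mapsto N(u_h)$ is a contraction of $B$. Its fixed point $h$ yields a solution $u=u_h\in X_T$ of \eqref{eq:frozen}.

Multiplying \eqref{eq:frozen} by $u$, we see that $z=\|u\|_{L^2}^2-m$ solves $z'=2m^{-1}I[u]z$ with $z(0)=0$. Thus $z\equiv0$, and $u$ solves \eqref{eq:heat}. In particular $(u,\d_tu)=0$ for a.e.\ $t$, and so
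\begin{equation*}
\int_0^t(h,\d_su)\,ds=g\int_0^t\!\!\int_\Omega f(u)\,\d_su\,dx\,ds=\frac gp\big(\|u(t)\|_{L^p}^p-\|u_0\|_{L^p}^p\big).
\end{equation*}
The last step uses Fubini's theorem and the chain rule for a.e.\ fixed $x$, which apply because $f(u)$ and $\d_tu$ lie in $L^2(\Omega_T)$. Now \eqref{eq:linen} is the energy identity in \eqref{eq:laws}.
\end{proof}

\subsection{Uniqueness and the maximal solution}

\begin{prop}\label{prp:uni}
Two solutions of \eqref{eq:heat} on $[0,T]$ with the same datum coincide.
\end{prop}

\begin{proof}
Both solutions $u,v$ are bounded in $H^1$ and satisfy \eqref{eq:frozen} with the same $m$. Let $w=u-v$. By \eqref{eq:chain}, \eqref{eq:f}, H\"older's inequality and \eqref{eq:I}, and then by \eqref{eq:eps} and Young's inequality,
\begin{equation*}
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\leq C\big(\|w\|_{L^p}^2+\|w\|_{H^1}\|w\|_{L^2}\big)\leq\|\nabla w\|_{L^2}^2+C'\|w\|_{L^2}^2.
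\end{equation*}
Since $w(0)=0$, Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
By Propositions \ref{prp:loc} and \ref{prp:uni}, the solutions with datum $u_0$ are the restrictions of one maximal solution $u$ on $[0,T_{max})$, and $\|u(t)\|_{L^2}^2=m$. Whenever $\|u(t_0)\|_{H^1}\leq M$, we can continue $u|_{[0,t_0]}$ by the solution of Proposition \ref{prp:loc} with datum $u(t_0)$. This continuation must agree with $u$, and
\begin{equation}\label{eq:restart}
T_{max}\geq t_0+T(M,m).
\end{equation}
On a compact subinterval of $[0,T_{max})$ the $H^1$-norm of $u$ is bounded, so finitely many such steps cover it. This proves (i). If $T_{max}<\infty$, then \eqref{eq:restart} forces $\|u(t)\|_{H^1}>M$ for all $t>T_{max}-T(M,m)$. As $M$ is arbitrary and the $L^2$-norm is constant, (ii) follows.

For (iii), let $\|u_0\|_{H^1}\leq M$. By \eqref{eq:laws},
\begin{equation}\label{eq:apriori}
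\|u(t)\|_{H^1}^2\leq\|u_0\|_{H^1}^2+\frac{2g}p\big(\|u(t)\|_{L^p}^p-\|u_0\|_{L^p}^p\big).
\end{equation}
If $\|u(t)\|_{H^1}=2M$ for some $t$, then \eqref{eq:apriori} and \eqref{eq:GN} give $3M^2\leq CM^{d\sigma}m^{(p-d\sigma)/2}$. Since $p>d\sigma$, there is $m_0=m_0(M)>0$ such that this is impossible for $m\leq m_0$. For such $m$ the $H^1$-norm stays below $2M$, and $T_{max}=\infty$ by (ii). For $m>m_0$ we have $T_{max}\geq T(M,m_0)$. Thus $\tau(M)=T(M,m_0(M))$ works in both cases.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Corollary \ref{cor:gwp}]
If $g\leq0$, then \eqref{eq:apriori} bounds $\|u(t)\|_{H^1}$. If $g>0$, then \eqref{eq:apriori} and \eqref{eq:GN} give $\|u(t)\|_{H^1}^2\leq C(1+\|u(t)\|_{H^1}^{d\sigma})$ with $C$ independent of $t$, which is again a bound when $d\sigma<2$. Now apply Theorem \ref{thm:lwp}(ii).
\end{proof}

\section{Asymptotic Behavior}\label{sec:asy}

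We need Rellich's theorem and the following consequence of Harnack's inequality, see \cite{Tr73}. If $v\in H^1(\Omega)$ is a non-negative weak solution of $\Delta v+cv=0$ in a domain $\Omega$, with $c\in L^s(\Omega)$ and $s>\max\{1,\frac d2\}$, then $v\equiv0$ or $v>0$ in $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:asy}]
By Corollary \ref{cor:gwp}, $u$ is global and bounded in $H^1$. Hence $\mu[u]$ and $E[u]$ are bounded, and \eqref{eq:laws} gives $\d_tu\in L^2((0,\infty),L^2)$.

First, $u\geq0$. Indeed, multiplying the equation by $w=\min\{u,0\}$ and using \eqref{eq:eps}, we get
\begin{equation*}
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2=g\|w\|_{L^p}^p+\mu[u]\|w\|_{L^2}^2\leq\|\nabla w\|_{L^2}^2+C\|w\|_{L^2}^2,
\end{equation*}
so $w=0$ by Gronwall's lemma.

Let $s_n\to\infty$ be arbitrary, and put $\varepsilon_n=\int_{s_n}^\infty\|\d_tu\|_{L^2}^2\,dt\to0$. Choose $t_n\in[s_n,s_n+1]$ at which the equation holds in $L^2$ and $\|\d_tu(t_n)\|_{L^2}^2\leq\varepsilon_n$. Note that $\|u(t_n)-u(s_n)\|_{L^2}^2\leq\varepsilon_n$. Along a subsequence, $\mu[u(t_n)]\to\ell$, while $u(t_n)$ and $u(s_n)$ converge to the same limit $v\geq0$, weakly in $H^1_0$ and strongly in $L^2\cap L^p$. Then $\|v\|_{L^2}^2=m$ and
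\begin{equation*}
\Delta v+gf(v)+\ell v=0.
\end{equation*}
Testing with $v$ gives $\ell=\mu[v]$, so $v$ solves \eqref{eq:stat}. The coefficient $c=gv^{2\sigma}+\ell$ lies in $L^s$ for $s=\frac{p}{2\sigma}>\max\{1,\frac d2\}$. Thus $v>0$, and therefore $v=Q$.

From $\mu[u(t_n)]\to\mu[Q]$ and the convergence in $L^p$, we get $\|\nabla u(t_n)\|_{L^2}\to\|\nabla Q\|_{L^2}$, and so $E[u(t_n)]\to E[Q]$. The energy is monotone, so $E[u(s_n)]\to E[Q]$ as well. It follows that $\|\nabla u(s_n)\|_{L^2}\to\|\nabla Q\|_{L^2}$, and $u(s_n)\to Q$ in $H^1_0$. Every sequence $s_n\to\infty$ has a subsequence with this property, which proves the theorem.
\end{proof}

\end{document}
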